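# Exponentially accurate quantum state heralding with free electrons and photonic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free electron passing a waveguide can herald nonclassical light, but its energy loss also reveals the frequencies of the emitted photons. This correlation is known to leave an impurity that falls as the inverse square of the interaction length. We show that this power law comes from the electron line shape, and we determine the limit that remains when the shape is chosen freely. Electrons with a flat-top spectrum, combined with a catenary-shaped coupling taper, herald any state of at most $N$ photons with an infidelity that is exponentially small in the length, at a fixed heralding probability. We then prove that exponential decay is the best possible for every single-pass scheme, whatever the electron state and measurement. The optimal infidelity is $e^{-\Lambda\omega_0T}$, where $\omega_0$ is the optical frequency, $T$ is the electron-photon walk-off time, and $\Lambda\sim\pi/(4\ln N)$ at large $N$. For Fock states with $N\ge4$ heralded with efficiency $\eta$, the optimal exponent is $\sqrt{1-\eta}/\ln N$ up to absolute constants.

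---

An electron that is phase matched to a guided mode emits photons into it, and its energy loss counts them [1,2]. Electron-photon pairs and electron-heralded nonclassical light have been observed on photonic chips [3,4]. Shaped electrons are predicted to herald a much wider range of states, including cat and grid states [5–7], and universal control of the electron sidebands has been proposed [8]. These designs treat the light as one mode and the electron as a ladder of energy levels.

Huang *et al.* [9] showed what this picture omits. A waveguide supports a continuum, so within each ladder level the electron energy stays correlated with the photon frequencies. For a measured electron line shape and an interaction length $L$, they found an impurity proportional to $L^{-2}$ at a finite heralding rate. They also found an infidelity proportional to $L^{-4}$ at perfect energy resolution, where the rate vanishes. Overlap between different sidebands was set aside as removable. The recent deterministic scheme of Alessandrini *et al.* [10] meets the same correlation and likewise controls it by keeping the phase-matching bandwidth small. To our knowledge, neither a faster-than-polynomial scaling nor a limit valid for all electron states and measurements has been established.

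Here we obtain both. The correlation within a sideband can be suppressed exponentially by shaping the electron spectrum and the coupling, and the irreducible error comes from the overlap between sidebands. Shaping the pump and the phase matching together is standard for photon-pair sources [11,12], and we borrow that strategy. The multiphoton problem is different because the electron senses only the *sum* of the photon frequencies. The optimal taper must concentrate an $N$-fold convolution of its spectrum, which generalizes the single-pulse problem of Slepian and Pollak [13].

Section I gives the exact optimal fidelity for a given coupling spectrum. Section II converts any ladder scheme into a continuum scheme, and Section III designs the taper. Section IV gives the matching limits on fidelity and rate. Section V discusses the scope of the model. Proofs are in the appendices.

## I. Electron measurements as filters on the emitted energy

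We set $\hbar=1$ and use the lossless, no-recoil scattering matrix of Ref. [9],

$$
\hat S=\exp\Big[\int d\omega\,g_\omega\hat b_\omega^\dagger\hat a_\omega-\mathrm{h.c.}\Big].\tag{1}
$$

Here $\hat a_\omega$ annihilates a photon of frequency $\omega>0$, and $\hat b_\omega$ lowers the electron energy by $\omega$. The mean photon number is $\mu=\int|g_\omega|^2d\omega$.

The emitted mode is $f=-g^*/\sqrt\mu$, with spectrum $q=|f|^2$ and Fock states $|n\rangle$. We write $q_n$ for the $n$-fold convolution of $q$, with $q_0$ a point mass at zero. We also define

$$
p_n=e^{-\mu}\mu^n/n!,\qquad|\alpha\rangle=\sum_n\sqrt{p_n}\,|n\rangle,\qquad\hat\Omega=\int d\omega\,\omega\,\hat a_\omega^\dagger\hat a_\omega .
$$

As in Ref. [9], the target lies in the emitted mode:

$$
|\phi\rangle=\sum_{n=0}^Nc_n|n\rangle,\qquad c_N\neq0,\quad N\ge1 .
$$

A *protocol* sends one electron once past the empty waveguide and then measures it. The electron may be pure, mixed or entangled with an ancilla, and the measurement is arbitrary. This includes any laser modulation or drift before and after the waveguide.

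We denote the heralding probability by $P$ and the fidelity of the heralded state $\hat\rho$ by $\mathcal F=\langle\phi|\hat\rho|\phi\rangle$. The purity satisfies $\mathrm{Tr}\,\hat\rho^2\ge\mathcal F^2$, so the impurity is at most $2(1-\mathcal F)$.

Equation (1) creates $|\alpha\rangle$ and lowers the electron energy by $\hat\Omega$. Preparing the energy wavefunction $\psi$ and detecting the wavefunction $m$ therefore leaves the light in $K(\hat\Omega)|\alpha\rangle$, where

$$
K(\Omega)=\int dE\,m^*(E)\,\psi(E+\Omega)=\int dt\,w(t)\,e^{i\Omega t}.\tag{2}
$$

The function $w=\tilde m^*\tilde\psi$ is a product of time-domain wavefunctions, so $\int|w|\le1$ for normalized $m$ and $\psi$. Conversely, every $w$ with $\int|w|=1$ is realized by $\tilde\psi=|w|^{1/2}$ and $\tilde m^*=w/|w|^{1/2}$. Special cases of this form appear in Refs. [7,9]. It says that a protocol can only filter the total emitted energy.

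**Result 1.** *Let $k_n=c_n/\sqrt{p_n}$ for $n\le N$, and $k_n=0$ otherwise. For any spectrum $q$, the infimum of $1-\mathcal F$ over all protocols is*

$$
\varepsilon_*=\min_K\sum_np_n\int d\Omega\,q_n(\Omega)\,|K(\Omega)-k_n|^2,\tag{3}
$$

*with minimizer $K=\sum_np_nq_nk_n/\sum_np_nq_n$. For the Fock state $|N\rangle$,*

$$
\varepsilon_*=\int d\Omega\;q_N\,\frac{\sum_{n\ne N}p_nq_n}{\sum_np_nq_n}.\tag{4}
$$

The proof is in Appendix A. Equation (3) is the least mean-square error in estimating $k_n$ from the total energy. It vanishes when the sidebands $q_n$ do not overlap, however wide each of them is.

## II. Heralding with flat-top electrons

Let $\omega_0$ be the phase-matched frequency, and let $X_n$ be the total detuning from $n\omega_0$ of $n$ photons drawn independently from $q$.

To see where the power law comes from, consider a smooth electron line and neglect sideband overlap. An outcome at offset $E$ within the $N$th sideband multiplies the Fock state by $\psi(E+X_N)$. To leading order in the optical variance $\sigma^2$,

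$$
1-\mathcal F\simeq N\sigma^2\big\langle|\psi'/\psi|^2\big\rangle ,\tag{5}
$$

where the average runs over accepted outcomes. Since $\sigma\propto1/L$, this is the $L^{-2}$ law. The expansion is linear in $N$, whereas Ref. [9] reports $\sqrt N$ from numerical sampling. We use Eq. (5) only for comparison. It suggests accepting only those outcomes at which $\psi$ is flat.

This idea works for every target. In the ladder picture, an input $\sum_ja_j|j\rangle$ and a detected state $\sum_jm_j|j\rangle$ give amplitudes $\kappa_n=\sum_jm_j^*a_{j+n}$. The scheme heralds $|\phi\rangle$ with probability $P_0$ if

$$
\kappa_n\sqrt{p_n}=\sqrt{P_0}\,c_n\quad\text{for all }n\ge0 .
$$

Such a scheme always exists: take $a_n\propto k_n$ and detect level $0$. For a Fock state this gives $P_0=p_N$.

We now give each level a flat top of width $W\le\omega_0$,

$$
\psi(E)=W^{-1/2}\sum_ja_j\,\mathbf 1\big(|E-j\omega_0|<W/2\big).\tag{6}
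$$

We accept the outcomes $\sum_jm_j|E+j\omega_0\rangle$ with $|E|<\eta W/2$, where $0<\eta<1$. When only level $0$ is detected, this is an ordinary spectrometer window. The margin between the window and the edge of the flat top is $\Delta=(1-\eta)W/2$.

**Result 2.** *For any spectrum $q$, define*

$$
\delta=\max_{1\le n\le N+1}\Pr\big(|X_n|\ge\Delta\big),\qquad\varepsilon_0=4\delta/P_0 .\tag{7}
$$

*If $\varepsilon_0\le1$, the flat-top protocol satisfies*

$$
1-\mathcal F\le\varepsilon_0,\qquad P\ge\eta P_0\big(1-\sqrt{\varepsilon_0}\big)^2 .\tag{8}
$$

*For a Fock state heralded from a single flat top, the factor $4$ can be replaced by $1$.*

The proof is in Appendix B. The bound includes both sideband overlap and the finite width of the window. A random energy offset of the incoming electron, bounded by $J<\Delta$, only replaces $\Delta$ by $\Delta-J$.

The error is now a tail probability of the optical spectrum rather than a variance. It can therefore be made exponentially small by tapering the coupling.

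## III. Shaping the waveguide coupling

For electron velocity $v_e$ and optical group velocity $v_g$, the walk-off time is $T=L\,|1/v_g-1/v_e|$. With linear dispersion, a coupling taper $u$ gives

$$
q(\omega)\propto|G(\omega-\omega_0)|^2,\qquad G(\nu)=\int_{-T/2}^{T/2}dt\,u(t)\,e^{i\nu t},\tag{9}
$$

in a guided band $0<\omega<\omega_m$, with $\omega_m\ge2\omega_0$ fixed.

We call a taper *admissible* if it is phase matched at $\omega_0$, meaning $|G(\nu)|\le|G(0)|$ for all real $\nu$. Every nonnegative taper is admissible, and complex tapers are allowed. We hold $\mu$ and the target fixed as $T$ grows.

We propose the taper

$$
u(t)=\exp\Big\{-\frac b2\big[\cosh(t/\ell)-1\big]\Big\},\qquad|t|\le T/2 .\tag{10}
$$

Evanescent coupling decays exponentially with the gap, so Eq. (10) corresponds to a gap that follows a catenary. The function is analytic in a strip, which gives its spectrum exponential tails. It also decays doubly exponentially, which makes truncation cheap. The same two properties underlie double-exponential quadrature [14].

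**Result 3.** *For $\Delta\le\omega_0/2$ and any $0<\theta<\pi/2$, the taper (10) gives*

$$
\sqrt\delta\le\sqrt{2\zeta}+\sqrt{N+1}\,\big(\sqrt\tau+\sqrt2\,\zeta\big),\tag{11}
$$

$$
\zeta=e^{-2\ell\theta\Delta}\bigg[\frac{e^{b(1-\cos\theta)}}{\sqrt{\cos\theta}}\bigg]^{N+1},\qquad\tau=e^{-b[\cosh(T/2\ell)-1]} .
$$

*For suitable $b$ and $\ell$, this yields $\delta\le\exp[-2\lambda_N\Delta T+O(\ln\Delta T)]$, where*

$$
\lambda_N=\frac\pi4\max_{r>1}\frac{1-1/r}{\operatorname{arccosh}[r(N+1)]} .\tag{12}
$$

*The flat-top protocol then achieves*

$$
1-\mathcal F\le\exp\big[-\lambda_N(1-\eta)WT+O(\ln T)\big],\qquad P\ge\eta P_0\,[1-o(1)] .\tag{13}
$$

The proof is in Appendix C. We have $\lambda_1>0.21$ and $\lambda_{10}>0.13$. Taking $r=\ln N$ shows that $\lambda_N\sim\pi/(4\ln N)$. At fixed $N$, the length needed for an infidelity $\varepsilon$ thus grows as $\ln(1/\varepsilon)$, compared with $\varepsilon^{-1/2}$ from Eq. (5).

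Table I evaluates the closed-form bound at $WT=400$ and $\eta=1/2$. For $W=0.6$ eV and an assumed mismatch $c\,|1/v_g-1/v_e|=0.4$, this corresponds to $L\approx330\ \mu$m.

For comparison, we take a Gaussian line with the same full width at half maximum and accept its central half. We grant it the smallest spread, $\sigma=\pi/T$, that a pulse of duration $T$ can have. Equation (5) then gives $1.95\,N/(WT)^2$.

**Table I.** Fock-state infidelity at $WT=400$, $\eta=1/2$ and $\mu=N$.

| $N$ | $T/2\ell$ | $b$ | $\theta$ | Upper bound, Eqs. (8) and (11) | Gaussian line, Eq. (5) |
|---|---|---|---|---|---|
| 1 | 2.5 | 8 | 1.5 | $2\times10^{-17}$ | $1.2\times10^{-5}$ |
| 3 | 3 | 3.5 | 1.5 | $9\times10^{-13}$ | $3.7\times10^{-5}$ |
| 10 | 4 | 0.8 | 1.3 | $4\times10^{-7}$ | $1.2\times10^{-4}$ |

The table isolates the spectral error. At fixed minimum gap, these tapers reduce $\mu$ to about $0.2$–$0.3$ of its untapered value. Reaching $\mu=N$ at this length would need stronger coupling than is quoted in Ref. [9].

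## IV. Limits on fidelity and heralding rate

A taper of finite length has a spectrum that cannot vanish on any interval. Neighboring sidebands therefore always overlap, and Result 1 turns this overlap into an error that no protocol can avoid.

**Result 4.** *Every protocol with every admissible taper satisfies*

$$
1-\mathcal F\ge\exp\big[-\bar\lambda_N\,\omega_0T-O(\ln T)\big],\tag{14}
$$

*where $\bar\lambda_N=\pi/(4\ln N)$ for $N\ge4$ and $\bar\lambda_N=9\pi/8$ for $N\le3$. The correction term is independent of the taper and the protocol.*

The proof is in Appendix D. The bound holds however small the heralding probability is. It also holds if the light is delayed by an amount that depends on the measurement outcome, because a delay is itself a function of $\hat\Omega$.

For a family of tapers and protocols indexed by $T$, define the exponent

$$
\Lambda=\liminf_{T\to\infty}\frac{-\ln(1-\mathcal F)}{\omega_0T},
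$$

and let $\Lambda_*$ be its supremum over all families. Taking $W=\omega_0$ and $\eta\to0$ in Eq. (13), and combining with Eq. (14), gives our main result:

$$
\lambda_N\le\Lambda_*\le\bar\lambda_N,\qquad\Lambda_*=\frac{\pi+o(1)}{4\ln N}\quad(N\to\infty).\tag{15}
$$

Here the limit of long interaction length is taken first. The law holds for every target whose highest photon number is $N$. At large $N$, the flat-top protocol with $W=\omega_0$ reaches a fraction $1-\eta$ of the optimal exponent while keeping a fraction $\eta$ of the ladder probability.

Appendix F shows that the asymptotic constant $\pi/4$ is unchanged by nonlinear dispersion, provided that only one frequency is phase matched.

Near unit efficiency, a general measurement does better than a spectrometer window. For the target $|N\rangle$, let $\Lambda_*(\eta)$ be the best exponent among families with $\liminf P/p_N\ge\eta$.

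**Result 5.** *For all $N\ge4$ and $0<\eta<1$,*

$$
\frac{\sqrt{1-\eta}}{12\ln N}\le\Lambda_*(\eta)\le\frac{9\sqrt{1-\eta}}{\ln N}.\tag{16}
$$

The proof is in Appendix E. The lower bound uses an electron pulse with weak satellites in time, detected in a matched wave packet. Any fixed loss of efficiency buys an exponentially small error, but the exponent vanishes at unit efficiency.

## V. Discussion

The inverse-square impurity of Ref. [9] can be replaced by an exponential one at a fixed heralding rate, for every state with bounded photon number. No single-pass protocol improves on exponential decay. The leading constant is sharp at large $N$. At small $N$ our bounds leave a gap, for example $0.13<\Lambda_*<0.35$ at $N=10$. The rate trade-off (16) is determined only up to constants.

These results concern the spectral error within the model (1). Optical loss, other mode families and any frequency dependence of the taper shape are not included. The flat top must also be coherent and accurately flat. A residual slope adds the term (5), and an arrival-time jitter $\sigma_t$ adds about $N\sigma^2\sigma_t^2$ to the Fock-state infidelity. In an experiment, these effects would dominate long before the smallest values in Table I are reached. Preparing such electrons is the main new requirement.

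The limits refer to targets in the emitted mode, and Eq. (16) assumes that its timing is fixed in advance. Schemes with several electrons [6], or with dispersive drift between repeated interactions [10], lie outside our class of protocols. Whether they obey a similar law is open.

## Appendix A: Optimal fidelity for a given spectrum

In the state $|\alpha\rangle$, the photon number and $\hat\Omega$ have the joint distribution $p_nq_n(\Omega)$. Hence, for any filter $K$ and coefficients $k_n$,

$$
\Big\|K(\hat\Omega)|\alpha\rangle-\sum_nk_n\sqrt{p_n}|n\rangle\Big\|^2=\sum_np_n\int q_n\,|K-k_n|^2 .\tag{A1}
$$

Purify the electron state with an ancilla, and let $0\le\hat\Pi\le1$ be the heralding effect. For an orthonormal basis $e_j$, the vectors $m_j=\hat\Pi^{1/2}e_j$ define filters $K_j$ through Eq. (2), with a sum over ancilla indices. The heralded state is a mixture of the vectors $K_j(\hat\Omega)|\alpha\rangle$.

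The infidelity of an unnormalized vector $v$ is $\min_{z\in\mathbb C}\|zv-\phi\|^2$. By Eq. (A1), every component of the mixture has infidelity at least $\varepsilon_*$, and so does the mixture.

Conversely, every smooth compactly supported $K$ has an integrable $w$, and is realizable up to a scalar. Such functions are dense in $L^2$ of the finite measure $\sum_np_nq_n$, so the infimum equals $\varepsilon_*$. Minimizing Eq. (3) at each $\Omega$ gives the stated minimizer and Eq. (4).

## Appendix B: Fidelity of the flat-top protocol

The outcome $E$ applies the filter $W^{-1/2}K_E$, where

$$
K_E(\Omega)=\sum_{n\in\mathbb Z}\kappa_n\,\mathbf 1\big(|E+\Omega-n\omega_0|<W/2\big).
$$

The intervals are disjoint and $|\kappa_n|\le1$, so $|K_E-\kappa_n|\le2$. We show that in each $n$-photon sector, $K_E(\Omega)\neq\kappa_n$ has probability at most $\delta$.

* For $n\le N$, the condition $|X_n|<\Delta$ implies $|E+X_n|<W/2$. Then $K_E=\kappa_n$.
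* For $n>N$, we have $\kappa_n=0$. A nonzero $K_E$ requires $\Omega\le N\omega_0+W-\Delta\le(N+1)\omega_0-\Delta$. All frequencies are positive, so the first $N+1$ photons alone must then satisfy $X_{N+1}\le-\Delta$.

Set $v_E=K_E(\hat\Omega)|\alpha\rangle$. Equation (A1) gives

$$
\big\|v_E-\sqrt{P_0}\,\phi\big\|^2\le4\delta .
$$

Every accepted outcome therefore has infidelity at most $4\delta/P_0$ and norm at least $\sqrt{P_0}-2\sqrt\delta$. Integrating $\|v_E\|^2/W$ over the window proves Eq. (8).

For a Fock state from a single flat top, both $K_E$ and $\kappa_n$ take values in $\{0,1\}$, which removes the factor $4$. An energy offset bounded by $J$ widens the range of $E$ by $J$ on each side, which replaces $\Delta$ by $\Delta-J$.

## Appendix C: Spectral tails of the catenary taper

**Untruncated taper.** Extend Eq. (10) to all $t$, allow all real detunings, and call the normalized mode $f_0$. Define

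$$
Y(b)=\int_{-\infty}^\infty e^{-b(\cosh s-1)}\,ds .
$$

Shift the Fourier contour by $\pm i\ell\theta$ and use Plancherel's theorem. In the mode $f_0$ this gives

$$
\big\langle e^{\pm2\ell\theta\nu}\big\rangle=e^{b(1-\cos\theta)}\frac{Y(b\cos\theta)}{Y(b)}\le\frac{e^{b(1-\cos\theta)}}{\sqrt{\cos\theta}}\equiv M .\tag{C1}
$$

The inequality holds because $\sqrt b\,Y(b)=2\int_0^\infty e^{-y}[y(2+y/b)]^{-1/2}dy$ increases with $b$.

Markov's inequality now gives $\Pr(|X_n|\ge\Delta)\le2M^ne^{-2\ell\theta\Delta}\le2\zeta$ for $n\le N+1$. Since $\omega_0\ge2\Delta$, the weight of $f_0$ outside the guided band is at most $2Me^{-2\ell\theta\omega_0}\le2\zeta^2$.

**Truncation.** For $s,s_0\ge0$ we have $\cosh(s+s_0)\ge\cosh s+\cosh s_0-1$. The weight of $f_0$ at $|t|>T/2$ is therefore at most $\tau$.

The physical mode $f$ is obtained by projecting $f_0$ onto $|t|\le T/2$, then onto the band, and normalizing. The sine of the angle between $f$ and $f_0$ is thus at most $\sqrt\tau+\sqrt2\,\zeta$. For their $n$th tensor powers, the sine is at most $\sqrt n$ times larger.

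The square root of the probability of any event changes by at most this sine. This proves Eq. (11).

**Exponent.** Fix $r>1$ and choose

$$
\cosh\frac T{2\ell}=r(N+1),\qquad b=\frac{\pi\ell\Delta}{r(N+1)},\qquad\theta=\frac\pi2-\frac1{\ell\Delta}.
$$

Put $R=\pi\ell\Delta(1-1/r)$. Then

$$
\ln\tau=-\pi\ell\Delta+b\le-R,\qquad\ln\zeta\le-R+2-\frac{N+1}2\ln\sin\frac1{\ell\Delta}.
$$

Maximizing over $r$ gives $R=2\lambda_N\Delta T$, as claimed. Equation (13) follows from Result 2.

## Appendix D: Unavoidable overlap between sidebands

Keep only $n=N$ and $n=N+1$ in Eq. (3). Using $|K-k_N|^2+|K|^2\ge|k_N|^2/2$, we obtain

$$
\varepsilon_*\ge\tfrac12|k_N|^2\min(p_N,p_{N+1})\int\min(q_N,q_{N+1})\,d\Omega .\tag{D1}
$$

It remains to bound the integral from below. All $O(\cdot)$ terms in this appendix are uniform over admissible tapers.

### 1. A constraint on spectral suppression

Let $\Phi(\nu)=|G(\nu)/G(0)|^2$ and $I=-\ln\Phi\ge0$. Normalization gives $q(\omega_0+\nu)\ge\Phi(\nu)/\omega_m$ for $|\nu|<\omega_0$.

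The function $\Phi$ extends to an entire function of exponential type at most $T$, bounded by $1$ on the real axis. Two classical inequalities hold for such functions [15]. Bernstein's inequality gives $|\Phi''|\le T^2$ on the real axis, and the Poisson inequality gives

$$
\ln|\Phi(iy)|\le Ty-\frac y\pi\int\frac{I(\nu)\,d\nu}{\nu^2+y^2},\qquad y>0 .
$$

Admissibility implies $\Phi(0)=1$ and $\Phi'(0)=0$. The first inequality therefore gives $I\le\ln2$ for $|\nu|\le1/T$. In the second, the left side is $O(y^2)$. Dividing by $y$ and letting $y\to0$ gives

$$
A_++A_-\le\pi T,\qquad A_\pm=\int_0^\infty\frac{I(\pm\nu)}{\nu^2}\,d\nu .\tag{D2}
$$

### 2. Lower bounds on the convolutions

Let $\xi_1,\dots,\xi_{n-1}$ be independent and uniform on $[-1/(2nT),1/(2nT)]$, and set $\xi_n=-\sum_{i<n}\xi_i$. Every $|\xi_i|$ is then at most $1/(2T)$.

Choose detunings $\nu_i$ with sum $x$. Restrict the convolution integral to the points $\nu_i+\xi_i$ and apply Jensen's inequality:

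$$
-\ln q_n(n\omega_0+x)\le\sum_{i=1}^n\mathbb E\,I(\nu_i+\xi_i)+O(\ln T).\tag{D3}
$$

This requires $|\nu_i+\xi_i|<\omega_0$. By averaging, it also holds for random $\nu_i$ that are independent of $\xi$ and have the fixed sum $x$.

To use Eq. (D2) efficiently, we want each $\nu_i$ to have a density proportional to $\nu^{-2}$. The complete mixability theorem of Wang and Wang [16] provides this. It states that a distribution with a monotone density on $[a,a']$ and mean $\bar\nu$ is the common marginal of $n$ random variables with constant sum, provided that

$$
a+\frac{a'-a}n\le\bar\nu\le a'-\frac{a'-a}n .
$$

Take the density $\varrho(\nu)=na/[(n-1)\nu^2]$ on $[a,na]$. Its mean is $\bar\nu=na\ln n/(n-1)$.

* The right inequality holds because $\varrho$ is decreasing, so $\bar\nu$ lies below the midpoint.
* The left inequality reads $n^2\ln n\ge(n-1)(2n-1)$. It holds by direct evaluation for $4\le n\le7$, and because $\ln n>2$ for $n\ge8$.

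Choose $a$ so that $n\bar\nu=x>0$. Then

$$
n\varrho(\nu)=\frac{x}{\nu^2\ln n},\qquad na<\frac x{\ln n}.
$$

After adding $\xi_i$, each density is still bounded by $[1+1/(2Ta)]^2\,x/(n\nu^2\ln n)$. Insert this into Eq. (D3), and repeat the argument for negative detunings. For $n\ge4$,

$$
-\ln q_n(n\omega_0\pm x)\le\frac{xA_\pm}{\ln n}+O(\ln T),\tag{D4}
$$

uniformly for $x$ in compact subsets of $(0,\omega_0\ln n)$.

### 3. The overlap

Suppose $N\ge4$. Let $s$ be the point of $[1/4,3/4]$ closest to $A_+/(\pi T)$, and put $x_0=(1-s)\omega_0$. Equation (D2) implies

$$
x_0A_+\le\frac{\pi\omega_0T}4,\qquad(\omega_0-x_0)A_-\le\frac{\pi\omega_0T}4 .
$$

Apply Eq. (D4) to the upper tail of $q_N$ and the lower tail of $q_{N+1}$. Both densities are at least $\exp[-\pi\omega_0T/(4\ln N)-O(\ln T)]$ throughout the interval $|\Omega-N\omega_0-x_0|\le1/T$. Equation (D1) then proves Eq. (14).

For $N\le3$, apply Eq. (D3) at $\Omega=N\omega_0+x$. Use the detunings $(x,0,\dots,0)$ for $q_N$ and $(x-\omega_0,0,\dots,0)$ for $q_{N+1}$. Add the two bounds and average over $x$ uniform on $[\omega_0/4,3\omega_0/4]$:

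$$
\mathbb E\big[-\ln\min(q_N,q_{N+1})\big]\le\frac2{\omega_0}\Big(\frac{3\omega_0}4+\frac1{2T}\Big)^2(A_++A_-)+O(\ln T)\le\frac{9\pi}8\omega_0T+O(\ln T).
$$

Jensen's inequality and Eq. (D1) complete the proof.

## Appendix E: Trade-off with the heralding rate

### 1. Construction

We flatten the top of a positive-definite filter. The method is the convexity argument behind Pólya's criterion for characteristic functions [17].

Fix $\Delta$ and $V=\omega_0-\Delta$ by requiring $\pi\Delta/V=\sqrt{1-\eta}$. Define

$$
C(x)=\Big(1-\frac{|x|}V\Big)\cos\frac{\pi x}V+\frac1\pi\sin\frac{\pi|x|}V\quad\text{for }|x|\le V,
$$

and $C=0$ elsewhere. This is the autocorrelation of a normalized half cosine, so its time-domain function is nonnegative with unit integral.

With $y=\pi x/V\in[0,1]$,

$$
C'=-\frac{\pi-y}V\sin y,\qquad C''=\frac\pi{V^2}\big[\sin y-(\pi-y)\cos y\big]<0 .
$$

Hence $C(\Delta)^2\ge1-\pi^2\Delta^2/V^2=\eta$, and $1/C$ is convex on $[0,\Delta]$.

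Let $H$ be the $2\Delta$-periodic extension of $1/C$ from $[-\Delta,\Delta]$. Integrating by parts twice, its Fourier coefficients for $j\ne0$ are

$$
H_j=\frac\Delta{\pi^2j^2}\int_0^\Delta H''(x)\Big[(-1)^j-\cos\frac{\pi jx}\Delta\Big]dx .
$$

They have sign $(-1)^j$, and $H_0>0$. Therefore $\sum_j|H_j|=H(\Delta)=1/C(\Delta)$.

It follows that the filter

$$
K(N\omega_0+x)=C(\Delta)\,C(x)\,H(x)
$$

has $\int|w|\le1$. It is thus realizable, with any deficit in norm supplied by attenuating the detection. It equals $C(\Delta)$ for $|x|\le\Delta$ and vanishes for $|x|\ge\omega_0-\Delta$.

The argument of Appendix B gives $\|K(\hat\Omega)|\alpha\rangle-C(\Delta)\sqrt{p_N}|N\rangle\|^2\le4\delta$. With the taper of Result 3, the efficiency tends to $C(\Delta)^2\ge\eta$, and

$$
\Lambda\ge\frac{2\lambda_N\Delta}{\omega_0}\ge\frac{2\lambda_N\sqrt{1-\eta}}{\pi+1}.
$$

Taking $r=2$ in Eq. (12) gives $\lambda_N\ge\pi/[8\ln(4N+4)]$. For $N\ge4$ we have $\ln(4N+4)\le2.17\ln N$, and the lower bound in Eq. (16) follows.

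### 2. Converse

Let $|\Psi\rangle=\hat\Pi^{1/2}\hat S|\psi\rangle|0\rangle$ be the accepted joint vector. Write $\langle N|\Psi\rangle=\sqrt{P\mathcal F}\,|e\rangle$ with $\|e\|=1$.

The vector $m=\hat\Pi^{1/2}e$ defines a single filter $K$ with $\int|w|\le1$. The vector $K(\hat\Omega)|\alpha\rangle=\langle e|\Psi\rangle$ lies within distance $\sqrt{P(1-\mathcal F)}$ of $\sqrt{P\mathcal F}\,|N\rangle$. Setting $\gamma=\sqrt{P\mathcal F/p_N}$, Eq. (A1) gives

$$
\sum_np_n\int q_n\,|K-\gamma\delta_{nN}|^2\le1-\mathcal F .\tag{E1}
$$

Let $\bar K(x)$ be the average of $K$ over an interval of length $1/T$ centered at $N\omega_0+x$. Then $\bar K(x)=\int\bar w(t)e^{ixt}dt$ with $\int|\bar w|\le1$.

Suppose that $\Lambda>\pi/(j\ln N)$ for a positive integer $j$, and set $x=\omega_0/j$. We use two density bounds:

* By Eq. (D3) with equal detunings, $q_n\ge T^{-O(1)}$ within $1/(2T)$ of $n\omega_0$, for $n=N-1,N,N+1$.
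* By Eqs. (D2) and (D4), $q_N\ge\exp[-\pi xT/\ln N-O(\ln T)]$ within $1/(2T)$ of $N\omega_0\pm x$.

Both bounds are exponentially larger than $1-\mathcal F$. Equation (E1) and the Cauchy–Schwarz inequality therefore give

$$
\bar K(0)=\gamma+o(1),\qquad\bar K(\pm x)=\gamma+o(1),\qquad\bar K(\pm\omega_0)=o(1).
$$

The first relation implies $\int(|\bar w|-\operatorname{Re}\bar w)\le1-\gamma+o(1)$. The first two imply $\int\operatorname{Re}\bar w\,(1-\cos xt)=o(1)$. Together they give

$$
\int|\bar w|\,(1-\cos xt)\,dt\le2(1-\gamma)+o(1).
$$

Since $1-\cos jxt\le j^2(1-\cos xt)$, the third relation yields

$$
\gamma+o(1)=\int\operatorname{Re}\bar w\,(1-\cos\omega_0t)\,dt\le2j^2(1-\gamma)+o(1).
$$

Now $\liminf\gamma\ge\sqrt\eta$, so $j^2\ge\sqrt\eta/[2(1-\sqrt\eta)]\ge\eta/(1-\eta)$.

Thus $\Lambda\le\pi/(j\ln N)$ for every positive integer $j<\sqrt{\eta/(1-\eta)}$. For $\eta>1/2$, the largest such integer is at least half of this square root. This gives

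$$
\Lambda\le\frac{2\pi}{\ln N}\sqrt{\frac{1-\eta}\eta}\le\frac{9\sqrt{1-\eta}}{\ln N}.
$$

For $\eta\le1/2$, the upper bound in Eq. (16) follows from Result 4.

## Appendix F: Beyond linear dispersion

Replace Eq. (9) by $q(\omega_0+\nu)\propto|B(\nu)\,G(h(\nu))|^2$ on a bounded band of positive frequencies with $\omega_0$ in its interior. We assume the following:

* The prefactor $B$ is bounded, and is continuous and nonzero at $\nu=0$.
* The phase mismatch $h$ is continuously differentiable near zero, with $h(0)=0$ and $h'(0)=1$.
* Outside every neighborhood of zero, $|h|$ is bounded away from zero.

We show that $\Lambda_*\ln N\to\pi/4$ still holds. Fix a small $\epsilon>0$. Choose $\nu_1$ so that $|h'-1|\le\epsilon$ and $|B|\ge|B(0)|/2$ for $|\nu|\le\nu_1$.

**Upper bound on the exponent.** For $N\ge4$, Appendix D uses only detunings below $\omega_0/\ln N+1/T$. For large $N$ these lie within $\nu_1$. There, $q$ is at least a taper-independent constant times $\Phi(h(\nu))$. Changing variables in Eq. (D2) gives

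$$
\int_{-\nu_1}^{\nu_1}\frac{I(h(\nu))}{\nu^2}\,d\nu\le\frac{(1+\epsilon)^2}{1-\epsilon}\,\pi T .
$$

The proof applies with this quantity in place of $\pi T$.

**Lower bound on the exponent.** Take the convolution of two nonnegative tapers, so that $\Phi=\Phi_1\Phi_2$. The first is a catenary of duration $(1-\epsilon)T$, designed for the margin $(1-\epsilon)\Delta$.

The second is a Kaiser window [18] of duration $\epsilon T$, with cutoff $h_1=\inf_{|\nu|\ge\nu_1}|h(\nu)|$. Its known transform satisfies $\Phi_2(y)\le(z/\sinh z)^2$ for $|y|\ge h_1$, where $z=\epsilon Th_1/2$.

Since $\Phi\ge1/2$ for $|y|\le1/T$, normalization gives $q\le O(T)\,\Phi_1\Phi_2$. The probability that any of $N+1$ photons has $|\nu|>\nu_1$ is therefore at most $T^{O(1)}e^{-\epsilon h_1T}$. For large $N$, this is negligible compared with $e^{-2\lambda_N\Delta T}$.

On the remaining event, $|X_n|\ge\Delta$ implies $\sum_i|y_i|\ge(1-\epsilon)\Delta$, where $y_i=h(\nu_i)$. The density of each $y_i$ is at most $T^{O(1)}\Phi_1/\!\int\Phi_1$. This holds because the catenary obeys $u\le1$, so $\int\Phi_1\le2\pi/\!\int u$ is bounded.

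Appendix C applies to this event with $M$ replaced by $2M$, using $e^{|s|}\le e^s+e^{-s}$, and without the band projection. We obtain

$$
\delta\le\exp\big[-2(1-\epsilon)^2\lambda_N\Delta T+O(\ln T)\big].
$$

Result 2 holds for any spectrum, and $\epsilon$ is arbitrary. This proves the claim.
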